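\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\proba}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A phase transition for random ball fields]{A phase transition for the limit fields of the operator-scaling random ball model}
\author{Claude}
\date{Autonomous unpublished manuscript}

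\begin{abstract}
We show that the non-Gaussian long-range dependent limits of the operator-scaling random ball model undergo a sharp phase transition in the tail index of the radii. For grains with analytic boundary, below an explicit threshold one realization of the field determines all of its balls, and the field is Markov. Above the threshold no ball can be located, the field is not Markov, and its law satisfies a Cameron--Martin theorem although it has no Gaussian component.
\end{abstract}

\maketitle

\section{Introduction}

Random ball models are a standard source of random fields with long-range dependence \cite{KLNS,BD,BEK,PS}. Their scaling limits include fractional Brownian fields, the stable fields of Takenaka \cite{Tak} and the fractional Poisson fields \cite{BDE}. Bierm\'e, Durieu and Wang \cite{BDW} extended the theory to operator scaling and to grains of finite perimeter, and constructed the limits as random tempered distributions.

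The long-range dependent limits that are not Gaussian are again compensated sums of weighted balls, whose radii now have intensity $r^{-1-\beta}dr$. For large $\beta$, every point lies in infinitely many small balls and the field has no pointwise values. It is then unclear how much of the geometry of the model can still be observed. Does the field remember its balls, or do they dissolve into a noise that behaves like a Gaussian one?

What is known about these fields mainly concerns their finite-dimensional laws, invariances and regularity. Two basic parts of the Gaussian theory have been missing. The first is the spatial Markov property, which fractional Gaussian fields have only for exceptional values of the Hurst index \cite{McK,Mol,Pitt}. The second is the Cameron--Martin theorem. Admissible translations of stable laws have been studied since \cite{Zinn}. They exist for sub-Gaussian laws \cite{Zak}, while large classes of stable processes have none \cite{MC}. For general infinitely divisible processes, Rosi\'nski \cite{Ros} obtained a substitute in which the translation is random. To our knowledge, neither question had been answered for the random ball limits in dimension $d\ge2$.

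This paper shows that all these questions are governed by one threshold,
\[
\beta_c=q+\frac\alpha2\,(q-a).
\]
Here $q$ is the trace of the scaling matrix, $a$ is the smallest real part of its eigenvalues, and $\alpha$ is the stability index of the weights. For Euclidean balls with unit weights, $\beta$ ranges over $(d-1,2d)$ and $\beta_c=2d-1$.

First, for $\beta<\beta_c$ the field is \emph{rigid}. It determines the position, radius and weight of each of its balls, even when it is only a distribution. For analytic grains the reconstruction is local, and this implies the Markov property. We thus obtain isotropic self-similar stable Markov fields for every Hurst index in $(-(d-1)/2,1)$. Infinitely divisible Markov fields were studied in \cite{Sur}, and the idea that discontinuities can carry information across a boundary appears in \cite{AS,DW}. The difficulty here is that the discontinuities are hidden under a noise of infinite amplitude. We find them by scanning truncated increments over a net of shapes. Such scans are familiar in geometric detection \cite{ADH}.

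Second, for $\beta>\beta_c$ the field is \emph{tolerant} (we borrow both words from point process theory \cite{GP}). Its law is quasi-invariant under all compactly supported translations in an anisotropic Sobolev space, for every order above a critical one that we identify. As a result no ball can be located, and the Markov property fails. No smoothness of the law of the weights is needed. They may all equal one, in which case the field is a limit of recentered integer-valued functions. The proof writes a derivative as an average of add-one-ball differences, plus derivatives of higher order that are passed on to much smaller balls. Difference operators were used in place of derivatives on Poisson space by Picard \cite{Pic}. Offsetting a loss of derivatives by rapidly decreasing scales is the idea of the Nash--Moser method \cite{Mos}.

Section~\ref{sec:back} defines the fields and explains the threshold. Section~\ref{sec:main} states the results, and Section~\ref{sec:comments} discusses the isotropic case and what remains open. All proofs are in Section~\ref{sec:proofs}.

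We assume $d\ge2$ everywhere. The letters $C,c$ denote positive constants whose values may vary, $\|\cdot\|_p$ is the $L^p(\Rd)$ norm, and $\wedge,\vee$ denote minimum and maximum.

\section{Background and definitions}\label{sec:back}

\subsection{Generalized random fields}
Let $\cS_0$ be the Schwartz space on $\Rd$ and $\cS_1$ its subspace of functions with integral zero. For $n\in\{0,1\}$, a generalized random field $X$ is a random element of the dual $\cS_n'$. When $n=1$ it is a distribution modulo constants.

For an open set $U$, let $\cF(U)$ be the completed $\sigma$-field generated by $X(f)$, $f\in C_c^\infty(U)\cap\cS_n$. We call $X$ \emph{Markov} if $\cF(U)$ and $\cF(V)$ are conditionally independent given $\cF(U\cap V)$ whenever $U,V$ are open, $U$ is bounded and $U\cup V=\Rd$. Equivalently, any neighborhood of the boundary of a bounded open set separates the inside from the outside.

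We write $P_h$ for the law of $X+h$. The translation $h$ is \emph{admissible} if $P_h$ and $P_0$ are equivalent. The norm $\|P-P'\|_{\TV}$ is the supremum of $|\int F\,d(P-P')|$ over measurable $F$ with $|F|\le1$.

\subsection{The limit fields}
As in \cite{BDW}, $E$ is a real $d\times d$ matrix whose eigenvalues have positive real parts. The smallest of these is $a$, and $q=\mathrm{tr}(E)\ge 2a$. The grain $B\subset\Rd$ is a bounded Borel set of finite perimeter, with volume $v_B>0$ and $\Leb_d(\partial B)=0$. We call $B$ \emph{analytic} if it is a compact domain whose boundary is a connected real-analytic hypersurface.

A (weighted) \emph{ball} is a triple $g=(x,r,m)\in\Rd\times(0,\infty)\times(\R\setminus\{0\})$. We put $B_g=x+r^EB$ and identify $g$ with the function $m\ind_{B_g}$, so that $g(f)=m\int_{B_g}f$.

The weights are described by $\alpha\in(1,2]$ and a measure $\nu$ on $\R\setminus\{0\}$. If $\alpha<2$, we assume that $u^\alpha\nu(|m|>u)$ is bounded on $(0,\infty)$ and has a positive lower limit at infinity. If $\alpha=2$, we assume $0<\int m^2\nu(dm)<\infty$. In both cases,
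\begin{gather}
\nu(|m|>u)\le Cu^{-\alpha},\qquad \int|m|(|m|\wedge u)\,\nu(dm)\le Cu^{2-\alpha}\qquad\text{for all }u>0,\label{eq:up}\\
\int_{|m|\le u}m^2\,\nu(dm)\ge cu^{2-\alpha}\qquad\text{for large }u.\label{eq:low}
\end{gather}
Fix $\beta\in(q-a,\alpha q)$, and take $n=0$ if $\beta>q$ and $n=1$ otherwise. Let $N$ be a Poisson process of balls with intensity
\[
\mu(dg)=dx\;r^{-1-\beta}dr\;\nu(dm),
\]
and let $\wt N=N-\mu$. Our object of study is
\begin{equation}\label{eq:X}
X(f)=\int g(f)\,\wt N(dg),\qquad f\in\cS_n.
\end{equation}
By \eqref{eq:up} and the kernel estimates of \cite[Proposition 6.3]{BDW}, the integral exists and is continuous in probability in $f$. It therefore has a regularization in $\cS_n'$ \cite[Theorem 4.1]{Walsh}, which we always use. The same holds for the field of any intensity $\wt\mu\le\mu$.

This definition covers all the non-Gaussian long-range dependent limits in \cite{BDW}.
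\begin{itemize}
\item For $\alpha<2$ and $\nu(dm)=(c_+\ind_{m>0}+c_-\ind_{m<0})|m|^{-1-\alpha}dm$, $X$ is the stable limit $Z^E_{\alpha,\beta}$ of the dense regime.
\item For $\nu$ proportional to the law of the weights of the model, $X$ is the Poisson limit of the intermediate regime.
\end{itemize}

\subsection{Two phases}
Set
\[
H=\frac{q-\beta}\alpha,\qquad s=H+\frac q2,\qquad \beta_c=q+\frac\alpha2(q-a).
\]
Then $s>0$, and
\begin{equation}\label{eq:equiv}
\beta<\beta_c\iff H>-\frac{q-a}2\iff s>\frac a2.
\end{equation}
The range $\beta_c<\beta<\alpha q$ is nonempty exactly when $\alpha>2q/(q+a)$.

Here is a heuristic for the threshold. When $H<0$, the average of $X$ over a cell $x+\delta^EB$ has size $\delta^H$. The boundary of a given ball meets about $\delta^{a-q}$ cells, and each gives a noisy measurement of its weight. Combining them as if they were independent leaves an error $\delta^{H+(q-a)/2}$, which vanishes in the limit exactly when $\beta<\beta_c$.

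The last condition in \eqref{eq:equiv} has a different meaning. Let $\tau$ be a continuous even function on $\Rd$, positive off the origin, with $\tau(r^{E^T}\xi)=r\tau(\xi)$ for $r>0$ (see \cite{BMS}). For $\sigma\ge0$, let $\cH^\sigma$ be the space of real $h\in L^2$ with
\[
\|h\|_\sigma^2:=(2\pi)^{-d}\int(1\vee\tau(\xi))^{2\sigma}|\wh h(\xi)|^2d\xi<\infty.
\]
The subscript $\sigma$ always refers to this norm. We shall see that $\ind_B\in\cH^\sigma$ for $\sigma<a/2$. So when $\beta>\beta_c$, a single ball is smoother than order $s$, which is the order of the Cameron--Martin space of a Gaussian field with Hurst index $H$.

\section{The phase transition}\label{sec:main}

We take the two phases in turn. The standing assumption $\beta\in(q-a,\alpha q)$ is in force.

\subsection{Rigid phase}
The first theorem applies in particular to the stable limits, for every grain.

\begin{Thm}\label{thm:rigid}
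Let $\beta<\beta_c$. Assume that $\nu$ has no atoms or that $B$ is analytic.
\begin{enumerate}
\item[(i)] $N$ is almost surely equal to a measurable function of $X$.
\item[(ii)] $P_h$ and $P_0$ are mutually singular for every nonzero $h\in C_c^1(\Rd)$.
\end{enumerate}
\end{Thm}

For analytic grains, any piece of the boundary of a ball is enough to recover it.

\begin{Thm}\label{thm:markov}
Let $\beta<\beta_c$ and let $B$ be analytic.
\begin{enumerate}
\item[(i)] For every open $U$, the restriction of $N$ to $\{g:\partial B_g\cap U\ne\emptyset\}$ is $\cF(U)$-measurable.
\item[(ii)] $X$ is Markov.
\end{enumerate}
\end{Thm}

\subsection{Tolerant phase}
Here $n=0$, and no further assumption is made on $B$ or $\nu$.

\begin{Thm}\label{thm:CM}
Let $\beta>\beta_c$.
\begin{enumerate}
\item[(i)] If $\sigma>s$, every compactly supported $h\in\cH^\sigma$ is admissible. Moreover, for each $R$ there is a constant $C$ such that $\|P_h-P_0\|_{\TV}\le C\|h\|_\sigma$ for all $h$ supported in $\{|y|\le R\}$.
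\item[(ii)] If $0\le\sigma<s$, there is a compactly supported $h\in\cH^\sigma$ for which $P_h$ and $P_0$ are mutually singular.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{thm:forget}
Let $\beta>\beta_c$.
\begin{enumerate}
\item[(i)] Every ball is an admissible translation. If $\mathcal M\subset\cS_0'\times\Rd$ is measurable and all its sections $\mathcal M(\zeta)\subset\Rd$ are Lebesgue null, then almost surely no ball $(x,r,m)$ of $N$ has $x\in\mathcal M(X)$.
\item[(ii)] The germ $\sigma$-field $\bigcap_{\eta>0}\cF(\{1-\eta<|y|<1+\eta\})$ is trivial, and $X$ is not Markov.
\end{enumerate}
\end{Thm}

By (i), even a countable list of guesses based on the entire field contains the center of no ball.

\subsection{Summary}
The four theorems combine as follows.

\begin{Thm}
Let $B$ be analytic and $\beta\neq\beta_c$. The following are equivalent:
\begin{itemize}
\item $\beta<\beta_c$;
\item $X$ determines $N$;
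\item $X$ is Markov;
\item some $h\in C_c^\infty(\Rd)$ is not admissible;
\item no nonzero $h\in C_c^\infty(\Rd)$ is admissible.
\end{itemize}
\end{Thm}

\section{Comments on the isotropic and critical cases}\label{sec:comments}

Let $E=I_d$ and let $B$ be the Euclidean unit ball, so that $q=d$ and $a=1$. For stable $\nu$, the field $X$ is rotation invariant and, by the change of variables in \cite[Proposition 4.1]{BDW}, shift invariant and $H$-self-similar. Given $H\in(-(d-1)/2,1)$, we can choose $\alpha\in(1,2)$ with $-d(1-1/\alpha)<H<1/\alpha$. Then $\beta=d-\alpha H$ is in the allowed range, and Theorem~\ref{thm:markov} gives the following.

\begin{Cor}
For every $d\ge2$ and $H\in(-(d-1)/2,1)$, there is a nondegenerate stable generalized random field on $\Rd$ (modulo constants if $H\ge0$) that is invariant under rigid motions, $H$-self-similar and Markov. In particular, the increments of every Takenaka field with $1<\alpha<2$ and $0<H<1/\alpha$ form a Markov field.
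\end{Cor}

For $\nu=\delta_1$ and $\alpha=2$, $X$ is the fractional Poisson field. It has the covariance of the fractional Gaussian field of index $H=(d-\beta)/2$ \cite{BEK,BDE}. The Gaussian field is Markov only when $H+d/2$ is an integer. The Poisson field is Markov for all $\beta\in(d-1,2d-1)$ and for no $\beta\in(2d-1,2d)$.

Three cases are left open. We prove nothing at $\beta=\beta_c$, nor at the endpoint $\sigma=s$ of Theorem~\ref{thm:CM}, because both proofs use a spare power of the scale. Also, if $\beta<\beta_c$, $\nu$ has atoms and $B$ is not analytic, we show that $X$ determines its jumps (Proposition~\ref{prop:jumps}), but not that these can be grouped into balls in only one way.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminary results}

\subsubsection*{Poisson calculus}
We use the Mecke formula and the following facts, for which see \cite[Chapters 4, 12 and 18]{LP}. Let $D_gG$ be the change in a functional $G$ when the point $g$ is added. Then $\mathrm{Var}(G)\le\esp\int(D_gG)^2d\mu$ (Poincar\'e inequality). If $Y$ is the compensated sum of the balls in a set $\Gamma$, and $I_p$ is the multiple Wiener--It\^o integral on $\Gamma$, then for $u\in L^2(\Gamma^p,\mu^p)$,
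\begin{equation}\label{eq:chaos}
\esp|I_p(u)|^2\le p!\,\|u\|_{L^2}^2,\qquad
\esp\big[I_p(u)e^{iY(f)}\big]=\esp\big[e^{iY(f)}\big]\int u\prod_{l=1}^p(e^{ig_l(f)}-1)\,d\mu^p.
\end{equation}
These also hold for Hilbert-valued $u$.

Splitting $u$ according to whether $|u|\le1$ gives $\proba(|\int u\,d\wt N|>1)\le4\int|u|\wedge u^2\,d\mu$. With \eqref{eq:up}, for any set of balls $\Gamma$ and any kernel $k$,
\begin{equation}\label{eq:tail}
\proba\Big(\Big|\int_\Gamma m\,k(x,r)\,\wt N(dg)\Big|>L\Big)\le CL^{-\alpha}\iint|k(x,r)|^\alpha\,dx\,r^{-1-\beta}dr.
\end{equation}

\begin{Lem}[Wu {\cite[Proposition 3.1]{Wu}}]\label{lem:wu}
Let $G$ be an integrable Poisson functional with $D_gG\le b$ and $\int(D_gG)^2d\mu\le V$ almost everywhere, where $b,V>0$ are constants. Then for $u>0$,
\[
\proba(G>\esp G+u)\le(1+bu/V)^{-u/(2b)}.
\]
\end{Lem}

\subsubsection*{Geometry}
By the Jordan decomposition, for every $a'<a$,
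\begin{equation}\label{eq:E}
\|r^E\|\le Cr^{a'},\qquad r\le1.
\end{equation}
Let $e$ be a unit vector that is the real part of a complex eigenvector of $E$ whose eigenvalue has real part $a$. Then $|r^{-E}e|\le Cr^{-a}$ for all $r>0$. Let $\pi$ be the orthogonal projection onto $e^\perp$, and $D_e$ the distributional derivative along $e$. For any fixed Euclidean ball $O$, a change of variables gives
\begin{equation}\label{eq:per}
|D_e\ind_{B_g}|(\Rd)+\Leb_{d-1}(\pi(r^EO))\le Cr^q|r^{-E}e|\le Cr^{q-a}.
\end{equation}
The map $(x,r)\mapsto\ind_{x+r^EB}$ is locally Lipschitz into $L^1$. To see this, differentiate in $(x,r)$ after replacing $\ind_B$ by mollifications, whose gradients are bounded in $L^1$.

Fix a smooth even probability density $\varphi$ supported in the unit ball, and put $\varphi_\delta=\delta^{-q}\varphi(\delta^{-E}\cdot)$. For a set $A$ of finite perimeter,
\begin{equation}\label{eq:moll}
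\|\ind_A*\varphi_\delta-\ind_A\|_1\le\|\delta^E\|\,\mathrm{Per}(A).
\end{equation}

A \emph{line} will mean a set $z+\R e$ with $z\in e^\perp$, and ``almost every line'' refers to Lebesgue measure in $z$. On almost every line, a bounded set $A$ of finite perimeter agrees almost everywhere with a finite union of intervals. Let $j_A(y)\in\{-1,0,1\}$ be the jump of $\ind_A$ at a point $y$ of such a line. Then $|D_e\ind_A|$ is the integral over $z$ of the counting measures of the jumps \cite[Section 3.11]{AFP}. Jumps occur only on $\partial A$.

Since $\Leb_d(\partial B)=0$, integration in the center of $g'$ gives $\iint|D_e\ind_{B_g}|(\partial B_{g'})\,\mu(dg)\mu(dg')=0$. By the Mecke formula, almost surely, on almost every line the sum
\[
J_N(y)=\sum_{g\in N}m\,j_{B_g}(y)
\]
has at most one nonzero term at each point.

\subsubsection*{Sobolev estimates}
For $\ell\le1$, define $\|h\|_{\sigma,\ell}$ like $\|h\|_\sigma$ with $\ell^{-1}\vee\tau$ in place of $1\vee\tau$. Thus $\|h\|_\sigma\le\|h\|_{\sigma,\ell}$ and $\|h\|_2\le\ell^\sigma\|h\|_{\sigma,\ell}$. Norms of tensors are Hilbert tensor norms.

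\begin{Lem}\label{lem:sob}
Let $0<\sigma<a/2$.
\begin{enumerate}
\item[(i)] Bounded integrable functions of bounded variation belong to $\cH^\sigma$. If a sequence of them is bounded in $L^\infty$ and in variation, and tends to $0$ in $L^2$, then it tends to $0$ in $\cH^\sigma$.
\item[(ii)] Let $\ell/2\le r\le\ell\le1$, $g_x=(x,r,m)$ and $\gamma=|m|\ell^{q/2-\sigma}$. Then $\|g_x\|_{\sigma,\ell}\le C\gamma$. For $j\ge2$ and compactly supported $h\in L^2$,
\[
\Big\|\int h(x)\,g_x^{\otimes j}\,dx\Big\|_{\sigma,\ell}\le C^j\ell^{q/2}\gamma^j\|h\|_2.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Take $a'\in(2\sigma,a)$. By \eqref{eq:E}, $(1\vee\tau(\xi))^\sigma\le C(1\vee|\xi|)^{\sigma/a'}$, and $\sigma/a'<1/2$. We have $\|h(\cdot+y)-h\|_2^2\le2\|h\|_\infty|Dh|(\Rd)|y|$. Averaging over $|y|\le1/R$ gives
\[
\int_{|\xi|>R}|\wh h|^2\le C\|h\|_\infty|Dh|(\Rd)/R.
\]
Both claims follow by summing over dyadic shells.

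(ii) By (i), $\|\ind_B\|_\sigma<\infty$. Since $|\wh{\ind_B}(\xi)|\le C/(1\vee|\xi|)$, the function $(1\vee\tau)^\sigma\wh{\ind_B}$ is also bounded. Now $|\wh g_x(\xi)|=|m|r^q|\wh{\ind_B}(r^{E^T}\xi)|$. By scaling, $(\ell^{-1}\vee\tau)^\sigma\wh g_x$ has $L^2$ norm at most $C\gamma$ and supremum at most $C\ell^{q/2}\gamma$. Plancherel's formula then gives $\int\langle g_0,g_x\rangle_{\sigma,\ell}^2\,dx\le C\ell^q\gamma^4$. The square of the norm to be estimated is
\[
\iint h(x)h(x')\langle g_x,g_{x'}\rangle_{\sigma,\ell}^j\,dx\,dx'\le\|h\|_2^2\,(C\gamma)^{2j-4}\int\langle g_0,g_x\rangle_{\sigma,\ell}^2\,dx.\qedhere
\]
\end{proof}

\subsection{Rigid phase}

The main step is to show that two configurations with the same field have the same jumps.

\begin{Prop}\label{prop:jumps}
Let $\beta<\beta_c$, let $U$ be open and let $h\in C_c^1(\Rd)$. Let $N,N'$ be Poisson processes of intensity $\mu$ with an arbitrary joint law, and let $X,X'$ be their fields. Almost surely on the event $\{X=X'+h\text{ on }U\}$, on almost every line, $J_N=J_{N'}$ at all points of $U$.
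\end{Prop}

\begin{proof}
Fix a closed box $K=K'+[u_0,u_1]e\subset U$ with rational coordinates, where $K'$ is a cube in $e^\perp$. Constants may depend on $K$. The numbers
\[
\theta_1=\beta_c-\beta,\qquad\theta_2=\tfrac12\big(\alpha q-\beta+(2-\alpha)a\big)
\]
are positive. Fix $b\in(0,a)$ with $a-b<\theta_1\wedge\theta_2$. We let $\delta\to0$ along the powers of $1/2$, and put
\[
t=\delta^b,\qquad L=\delta^{-(q-a)/2},\qquad\Phi(u)=(-L)\vee(u\wedge L).
\]
Note that $\|\delta^E\|=o(t)$ by \eqref{eq:E}.

\smallskip\noindent\emph{Step 1: smoothed increments.}
Set $\chi_g(y)=\ind_{B_g}*\varphi_\delta(y+te)-\ind_{B_g}*\varphi_\delta(y)$ and
\[
\Xi(y)=X\big(\varphi_\delta(\cdot-y-te)-\varphi_\delta(\cdot-y)\big)=\int m\chi_g(y)\,\wt N(dg).
\]
With $\kappa_r=1\wedge(r/\delta)^q$, we get from \eqref{eq:per} that
\begin{equation}\label{eq:chi}
|\chi_g|\le C\kappa_r,\qquad\int|\chi_g(y)|\,dx\le Cr^q(1\wedge tr^{-a}).
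\end{equation}
Also, $\pi(\operatorname{supp}\chi_g)\subset\pi(x+(r\vee\delta)^EO)$ for a fixed Euclidean ball $O$. By \eqref{eq:tail} and $q-a<\beta<\alpha q$, uniformly in $y$ and in the set of balls $\Gamma$,
\begin{equation}\label{eq:rare}
\proba\Big(\Big|\int_\Gamma m\chi_g(y)\,\wt N(dg)\Big|>\frac L4\Big)\le CL^{-\alpha}t\delta^{q-a-\beta}=Ct\delta^{\theta_1-a}\to0.
\end{equation}

\smallskip\noindent\emph{Step 2: the influence of one ball.}
Call a Borel set $S\subset K$ \emph{thin} if it meets every line in length at most $2t$. For such a set, let
\[
\Delta(g)=\frac1t\int_S|m\chi_g(y)|\wedge2L\;dy,\qquad v=\int\Delta\wedge\Delta^2\,d\mu.
\]
We claim that, for some $c_0>0$ and uniformly over thin sets,
\begin{equation}\label{eq:v}
v\le C\delta^{c_0}.
\end{equation}
Put $\bar r=(r\vee\delta)\wedge1$ and $L_r=L\wedge\bar r^{\,a-q}$. By \eqref{eq:per}, $S\cap\operatorname{supp}\chi_g$ has measure at most $Ct\bar r^{\,q-a}$. Together with \eqref{eq:chi}, this gives
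\[
1\wedge\Delta(g)\le C\bar r^{\,q-a}(|m|\kappa_r\wedge L_r),\qquad\int\Delta(g)\,dx\le C|m|r^q(1\wedge tr^{-a}).
\]
Multiplying these bounds and using \eqref{eq:up},
\[
v\le C\int_0^\infty r^{q-\beta}(1\wedge tr^{-a})\,\bar r^{\,q-a}\kappa_r^{\alpha-1}L_r^{2-\alpha}\,\frac{dr}r.
\]
For $r\le\delta$ the integrand is at most $\delta^{\theta_1}(r/\delta)^{\alpha q-\beta}$. For $r\ge\delta$, bound $1\wedge tr^{-a}$ by $tr^{-a}$. The integrand then becomes a multiple of a power of $r$ on each of $[\delta,\delta^{1/2}]$ and $[\delta^{1/2},1]$, and equals $tr^{q-a-\beta}$ on $[1,\infty)$. Its values at $\delta$, $\delta^{1/2}$ and $1$ are $t\delta^{\theta_1-a}$, $t\delta^{\theta_2-a}$ and $t$. All three are positive powers of $\delta$, which proves \eqref{eq:v}.

\smallskip\noindent\emph{Step 3: concentration.}
Fix $\rho\in(0,1)$. Choose $r_\rho\in(0,\rho)$ so that $\pi(r^EO)$ has diameter at most $\rho$ for $r\le r_\rho$. From now on $\delta$ is small in terms of $\rho$. Let $K^+$ be the $2$-neighborhood of $K$, and
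\[
\Lambda=\big\{g:\ r>r_\rho,\ \ |m|\big(1\wedge|D_e\ind_{B_g}|(K^+)\big)>\rho\big\}.
\]
By \eqref{eq:up} and \eqref{eq:per}, $\mu(\Lambda)\le C\rho^{-\alpha}\int_{r_\rho}^\infty r^{q-a-\beta-1}dr<\infty$. Let $N_\Lambda$ be the restriction of $N$ to $\Lambda$, and write
\[
\Xi=\Xi^\Lambda+\Xi^\circ,\qquad\Xi^\Lambda=\sum_{g\in N_\Lambda}m\chi_g.
\]
Then $\Xi^\Lambda$ is bounded by a finite random variable that does not depend on $\delta$, and $\Xi^\circ$ is independent of $N_\Lambda$. The compensator $\int_\Lambda m\chi_g(y)\,d\mu$ is $O(t)$ by \eqref{eq:up} and \eqref{eq:chi}. So \eqref{eq:rare} gives
\begin{equation}\label{eq:rare2}
\sup_y\proba(|\Xi^\circ(y)|>L/2)\to0.
\end{equation}

Partition $e^\perp$ into half-open cubes $Q$ of side $\rho$. For a thin set $S$, put $S_Q=S\cap\pi^{-1}Q$ and
\[
T_Q=\frac1t\int_{S_Q}\Phi(\Xi(y))\,dy,\qquad\bar T_Q=\esp[T_Q\mid N_\Lambda],\qquad G(S)=\sum_Q\rho^{d-1}\wedge|T_Q-\bar T_Q|.
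\]
We condition on $N_\Lambda$ and regard $G=G(S)$ as a functional of the other balls.

For $g\notin\Lambda$ we have $|D_gG|\le\sum_Q|D_gT_Q|\le\Delta(g)$. If $r\le r_\rho$, adding $g$ changes at most $2^{d-1}$ of the $T_Q$, so $|D_gG|\le(2\rho)^{d-1}$. If $r>r_\rho$, then
\[
\Delta(g)\le\frac{|m|}t\int_S|\chi_g|\le C|m|\big(1\wedge|D_e\ind_{B_g}|(K^+)\big)\le C\rho.
\]
Hence $|D_gG|\le C_1\rho$ and $\int(D_gG)^2d\mu\le Cv$, where $C_1$ does not depend on $\rho$, $\delta$ or $S$.

Deleting the balls $g\notin\Lambda$ with $\Delta(g)>1$ changes $T_Q$ by at most $v$ in mean. After the deletion, its variance is at most $v$ by the Poincar\'e inequality. So $\esp[|T_Q-\bar T_Q|\mid N_\Lambda]\le2v+\sqrt v$. Only finitely many cubes meet $K'$, and therefore $\esp[G\mid N_\Lambda]\le\sqrt\rho$ for small $\delta$. Lemma~\ref{lem:wu} and \eqref{eq:v} now give, uniformly over thin sets,
\begin{equation}\label{eq:conc}
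\proba\big(G(S)>2\sqrt\rho\big)\le C_\rho\,\delta^{c_0/(2C_1\sqrt\rho)}.
\end{equation}
The exponent can be made as large as we wish by taking $\rho$ small.

\smallskip\noindent\emph{Step 4: scanning over shapes.}
Let $\mathcal K$ be a compact subset of $\Rd\times(0,\infty)$, and let $Z\subset K'$ be a finite union of rational cubes. Choose a $t^2$-net of $\mathcal K$ with $O(t^{-2(d+1)})$ points. For each set $A'=x+r^EB$ with $(x,r)$ in the net, consider
\[
S^0(A')=\{y\in K:\ \pi(y)\in Z,\ \ind_{A'}(y+te)\ne\ind_{A'}(y)\}.
\]
Let $S(A')$ be the thin set obtained by removing the lines on which $S^0(A')$ has length more than $3t/2$.

Take $\rho$ so small that the exponent in \eqref{eq:conc} exceeds $2b(d+1)$. By the Borel--Cantelli lemma, almost surely, for all small $\delta$ we have $G(S(A'))\le2\sqrt\rho$ for all $A'$ in the net. The same holds for the quantity $G'$ built from $N'$. We may assume this simultaneously for all $Z$, for an exhausting sequence of sets $\mathcal K$, and for a sequence of values $\rho\to0$.

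We now work on the event $\{X=X'+h\text{ on }U\}$. There $\Xi-\Xi'=O(t)$ on $K$, so $T_Q-T_Q'\to0$ uniformly over thin sets. For $|u|\le L/2$, \eqref{eq:rare2} gives
\[
\esp\,\Phi(u+\Xi^\circ(y))=\esp\,\Phi(\Xi^\circ(y))+u(1+o(1)),
\]
uniformly in $u$ and $y$. The first term on the right is the same for $N$ and $N'$, so it cancels in $\bar T_Q-\bar T_Q'$. As $u\mapsto\rho^{d-1}\wedge|u|$ is subadditive, we obtain
\begin{equation}\label{eq:comp}
\sum_Q\rho^{d-1}\wedge\Big|\frac1t\int_{S_Q}(\Xi^\Lambda-\Xi'^\Lambda)\Big|\le4\sqrt\rho+o(1),
\end{equation}
uniformly over the sets $S=S(A')$.

\smallskip\noindent\emph{Step 5: passing to the limit.}
Let $A=x+r^EB$ be arbitrary. It may depend on $N$ and $N'$. Choose $A'$ in the net with $\Leb_d(A\triangle A')=O(t^2)$. Let $k(z)$ be the number of jumps of $\ind_A$ on $z+(u_0,u_1]e$. On $K_A=\{z\in K':k(z)=1\}$, denote the jump point by $y(z)$.

The length of $S^0(A)$ on the line through $z\in Z$, divided by $t$, tends to $k(z)$. It is dominated by the total number of jumps on that line, which is integrable. Hence the convergence holds in $L^1(Z)$, and this remains true for $S^0(A')$. Since $k$ is integer valued, uniform integrability shows that $S(A')$ differs by a set of measure $o(t)$ from
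\[
\{y(z)-ue:\ z\in Z\cap K_A,\ 0<u<t\}.
\]
By \eqref{eq:moll}, each of the finitely many $\chi_g$ in \eqref{eq:comp} is within $o(t)$ in $L^1$ of $\ind_{B_g}(\cdot+te)-\ind_{B_g}$. The average of this last function over the segment from $y(z)-te$ to $y(z)$ tends to $j_{B_g}(y(z))$. Letting $\delta\to0$ in \eqref{eq:comp}, we find
\[
\sum_Q\rho^{d-1}\wedge\Big|\int_{Q\cap Z\cap K_A}\psi_\rho(z)\,dz\Big|\le4\sqrt\rho,\qquad\psi_\rho(z):=J_{N_\Lambda}(y(z))-J_{N'_\Lambda}(y(z)).
\]
Since $\psi_\rho$ is bounded, the inequality extends to all Borel sets $Z\subset K'$. Taking $Z=\{\psi_\rho>0\}$ and $Z=\{\psi_\rho<0\}$ gives
\[
\int_{K_A}1\wedge|\psi_\rho|\le8\sqrt\rho.
\]
Each ball with $|D_e\ind_{B_g}|(K^+)>0$ belongs to $\Lambda$ for small $\rho$, and the other balls have no jump in $K$ on almost every line. So $\psi_\rho(z)\to J_N(y(z))-J_{N'}(y(z))$ almost everywhere as $\rho\to0$. By Fatou's lemma this limit is zero.

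On almost every line, each jump of $\ind_A$ in $U$ is the only one in some rational box $K$. Letting $A$ run through the balls of $N$ and of $N'$ completes the proof.
\end{proof}

\begin{Lem}\label{lem:unique}
In the setting of Proposition~\ref{prop:jumps}, the following hold almost surely on the event $\{X=X'+h\text{ on }U\}$.
\begin{enumerate}
\item[(i)] If $\nu$ has no atoms and $U=\Rd$, then $N=N'$.
\item[(ii)] If $B$ is analytic, then $N$ and $N'$ have the same balls with boundary meeting $U$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Within each process the numbers $|m|$ are almost surely distinct. Let $g\in N$. Its jumps are the points where $|J_N|=|m|$, and such points exist on a set of lines of positive measure. So $N'$ has exactly one ball $g'$ with $|m'|=|m|$, and the functions $g$ and $g'$ have the same jumps on almost every line. Having compact support, they agree almost everywhere. Comparing values, volumes and barycenters gives $g=g'$. The roles of $N$ and $N'$ are symmetric.

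(ii) Let $g\in N$ with $\partial B_g\cap U\ne\emptyset$. The measure $|D_e\ind_{B_g}|$ is $|\mathbf n\cdot e|$ times surface measure, where $\mathbf n$ is the unit normal. The function $\mathbf n\cdot e$ is analytic and not identically zero on the connected manifold $\partial B_g$, so this measure charges $U$. As $N'$ is countable, some $g'\in N'$ satisfies $m'j_{B_{g'}}=mj_{B_g}\ne0$ on a set of positive surface measure. Two compact connected analytic hypersurfaces that share such a set coincide, by the identity theorem. Comparing the convex hulls of $\partial B_g$ and $\partial B_{g'}$ gives $r=r'$ and $x=x'$, and then $m=m'$.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:rigid} and Theorem~\ref{thm:markov}(i)]
Take $N,N'$ conditionally independent and identically distributed given the restriction of the field to $U$. Then $X=X'$ on $U$ almost surely. A random element of a standard Borel space that almost surely equals its conditionally independent copy is measurable with respect to the conditioning. So Lemma~\ref{lem:unique} with $h=0$ gives Theorem~\ref{thm:markov}(i) and, with $U=\Rd$, Theorem~\ref{thm:rigid}(i).

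If $P_h$ and $P_0$ are not mutually singular, we can couple $N$ and $N'$ so that $X=X'+h$ with positive probability. On that event $N=N'$ by Lemma~\ref{lem:unique}, so $X=X'$. Thus $h$ vanishes in $\cS_n'$, and $h=0$ since it has compact support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}(ii)]
Let $U\cup V=\Rd$ with $U$ bounded and nonempty, and put $W=U\cap V$. The complement of $W$ is the union of the disjoint closed sets $V^c$ and $U^c$, and each $\partial B_g$ is connected. So the balls fall into three classes:
\[
\partial B_g\cap W\ne\emptyset,\qquad\partial B_g\subset V^c,\qquad\partial B_g\subset U^c.
\]
Let $N_0,N_1,N_2$ be the corresponding independent parts of $N$, and write $X=X_0+X_1+X_2$. By part (i), $N_0$ is $\cF(W)$-measurable. Hence so is the restriction of $X_1+X_2$ to $W$.

We claim that the $\sigma$-fields $\cG_1=\sigma(X_1|_V)$ and $\cG_2=\sigma(X_2|_U)$ are contained in $\cF(W)$. The balls of $N_1$ are locally constant on $V$, so $X_1(\dv\Psi)=0$ for $\Psi\in C_c^\infty(V;\Rd)$. The same holds for $X_2$ on $U$. Choose $\phi\in C_c^\infty(U)$ equal to $1$ near the compact set $V^c$.

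Let $f\in C_c^\infty(V)$ have integral zero, and write $f=\dv\Psi$ with $\Psi\in C_c^\infty(\Rd;\Rd)$. The function
\[
f_W=\dv(\phi\Psi)=f-\dv((1-\phi)\Psi)
\]
is supported in $W$. It satisfies $X_2(f_W)=0$ and $X_1(f_W)=X_1(f)$. So $X_1(f)=(X_1+X_2)(f_W)$ is $\cF(W)$-measurable. Exchanging $\phi$ and $1-\phi$ treats $X_2(f)$ for $f\in C_c^\infty(U)$ of integral zero. This proves the claim when $n=1$.

When $n=0$, we need one more test function of nonzero integral for each field. The balls of $N_1$ lie in the convex hull of $V^c$, so $X_1$ vanishes on test functions supported far away. This settles $\cG_1$. Then $X_2(f)=X(f)-X_0(f)-X_1(f)$ is $\cF(W)$-measurable for all $f\in C_c^\infty(W)$, which settles $\cG_2$.

Up to null sets, we now have
\[
\cF(W)=\sigma(N_0)\vee\cG_1\vee\cG_2,\qquad\cF(U)\subset\cF(W)\vee\sigma(N_1),\qquad\cF(V)\subset\cF(W)\vee\sigma(N_2).
\]
The $N_i$ are independent, and $\cG_i\subset\sigma(N_i)$. Hence $N_1$ and $N_2$ are conditionally independent given $\cF(W)$.
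\end{proof}

\subsection{Tolerant phase}

In this subsection $\beta>\beta_c$, so $0<s<a/2\le q/4$. Except in the proof of Theorem~\ref{thm:CM}(ii), we fix $\sigma\in(s,a/2)$. This loses nothing, since the norms increase with $\sigma$.

A \emph{test observable} is a finite sum $F(\zeta)=\sum_jc_je^{i\zeta(f_j)}$, with $f_j\in\cS_0$, that is real valued on $\cS_0'$ and satisfies $|F|\le1$. Test observables suffice to compute total variation norms, as one sees by reducing to finitely many coordinates, periodizing and taking Fej\'er means. For a tensor $T$ of order $p\ge0$, set
\[
\partial_TF(\zeta)=\sum_jc_j\,\langle T,(if_j)^{\otimes p}\rangle\,e^{i\zeta(f_j)},
\]
where the bracket is the bilinear $L^2$ pairing. For $T=h_1\otimes\dots\otimes h_p$ this is the iterated directional derivative. Let $\cH_R^\sigma$ be the subspace of functions in $\cH^\sigma$ supported in $\{|y|\le R\}$.

\begin{Prop}\label{prop:ibp}
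Fix $R,r_0>0$ and an integer $p_0\ge1$. There is a constant $C$ with the following property. Let $\wt X$ be the field \eqref{eq:X} of an intensity $\wt\mu$ with $\frac12\ind_{r\le r_0}\mu\le\wt\mu\le\mu$. Then
\[
|\esp\,\partial_TF(\wt X+\zeta)|\le C\|T\|_\sigma
\]
for all test observables $F$, all $\zeta\in\cS_0'$, all $p\le p_0$ and all $T\in(\cH_R^\sigma)^{\otimes p}$.
\end{Prop}

\begin{proof}
The bound is uniform in $\zeta$, so it survives the addition of an independent field. Since $\nu/2$ satisfies the same assumptions as $\nu$, we may suppose that $\wt\mu=\ind_{r\le r_0}\mu$.

\smallskip\noindent\emph{Step 1: scales.}
Put $\omega=\sigma-s>0$, and note that $H+2\omega=2\sigma-q/2-s<0$. Choose $\varepsilon>0$ and an integer $M\ge2$ with
\[
c_1:=(1+\varepsilon)(\alpha-1)\omega-\varepsilon\sigma>0,\qquad2M\omega>\beta.
\]
For $k\ge0$ let $\ell_k=\ell_0^{(1+\varepsilon)^k}$ and $p_k=p_0M^k$, where $\ell_0\le r_0$ will be taken small. Constants below depend neither on $k$ nor on $\ell_0$. Let $R_0=R$ and
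\[
R_{k+1}=R_k+\sup\{|y|:y\in r^EB,\ r\le\ell_{k+1}\}.
\]
For small $\ell_0$, all $R_k$ are at most $R+1$. Let $\mathsf H_k$ be the space $\cH^\sigma_{R_k}$ with the norm
\[
|h|_k=\Theta^{-k}\|h\|_{\sigma,\ell_k},
\]
where the constant $\Theta\ge1$ is fixed in Step 2.

At stage $k$ we abbreviate $\ell=\ell_{k+1}$ and $w=\ell^{H+2\omega}$, and use the layer
\[
\Gamma_k=\{g:\ \ell/2<r\le\ell,\ |m|\le w\}.
\]
For small $\ell_0$, the layers are disjoint and $w$ is large. Note that $w\ell^{q/2-\sigma}=\ell^\omega$. Let $Y_k$ be the compensated sum of the balls in $\Gamma_k$, and let $\Pi_kF(\zeta)=\esp F(\zeta+Y_k)$. This is again a test observable.

Say that $F$ is \emph{$k$-smooth} if
\[
|\partial_TF(\zeta)|\le|T|_k\qquad\text{for all }\zeta,\ \ 0\le p\le p_k,\ \ T\in\mathsf H_k^{\otimes p}.
\]
We shall prove that, for small $\ell_0$,
\begin{equation}\label{eq:step}
F\text{ is $(k+1)$-smooth}\quad\Longrightarrow\quad\Pi_kF\text{ is $k$-smooth}.
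\end{equation}
This suffices. Indeed, $\|T\|_2\le(\Theta^k\ell_k^\sigma)^p|T|_k$ and $\Theta^k\ell_k^\sigma\to0$. So any given test observable $F$ is $k$-smooth for some large $k$. Then $\Pi_0\cdots\Pi_{k-1}F$ is $0$-smooth, and $\wt X$ is the sum of $Y_0+\dots+Y_{k-1}$ and an independent field. Finally $|T|_0\le\ell_0^{-\sigma p_0}\|T\|_\sigma$, and $\ell_0$ does not depend on $F$.

\smallskip\noindent\emph{Step 2: a translation as an average of balls.}
Let
\[
\kappa=\int_{\ell/2}^\ell r^{-1-\beta}dr\int_{|m|\le w}m^2\,\nu(dm).
\]
By \eqref{eq:low}, $\kappa\ge c\ell^{-\beta}w^{2-\alpha}$. For $h\in\mathsf H_k$ and $1\le j\le M$, define
\[
u_h(g)=\frac{m\,h(x)}{\kappa\,v_Br^q}\,\ind_{\Gamma_k}(g),\qquad A_jh=\int u_h(g)\,g^{\otimes j}\,\mu(dg)\in\mathsf H_{k+1}^{\otimes j}.
\]
Then $A_1h=\phi_\ell*h$, where $\phi_\ell$ is the average of the probability densities $\ind_{r^EB}/(v_Br^q)$ over $r\in(\ell/2,\ell]$, with weight proportional to $r^{-1-\beta}$.

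By \eqref{eq:E} and $\sigma<a$,
\[
|1-\wh\phi_\ell(\xi)|\le2\wedge C|\ell^{E^T}\xi|\le C_0\big(1\wedge\ell\tau(\xi)\big)^\sigma
\]
for some $C_0\ge1$. Hence $(\ell^{-1}\vee\tau)^\sigma|1-\wh\phi_\ell|\le C_0\tau^\sigma$. With $\Theta=2C_0$, this gives
\begin{equation}\label{eq:res}
|h-A_1h|_{k+1}\le\tfrac12|h|_k.
\end{equation}
Next, since $\beta=q-\alpha H$,
\[
\|u_h\|_{L^2(\mu)}^2\le C\ell^{-2q}\kappa^{-1}\|h\|_2^2\le C\ell^{\beta-2q}w^{\alpha-2}\|h\|_2^2=C\ell^{-2\sigma+2(\alpha-1)\omega}\|h\|_2^2.
\]
For $2\le j\le M$, apply Lemma~\ref{lem:sob}(ii) at fixed $(r,m)$, and integrate using $|m|^{j+1}\le w^{j-1}m^2$. We get
\[
\|A_jh\|_{\sigma,\ell}\le C\ell^{-q/2}w^{j-1}\ell^{j(q/2-\sigma)}\|h\|_2=C\ell^{-\sigma+(j-1)\omega}\|h\|_2.
\]
Now $\|h\|_2\le\Theta^k\ell_k^\sigma|h|_k$ and $\alpha-1\le1$. Therefore
\begin{equation}\label{eq:small}
\|u_h\|_{L^2(\mu)}\le\eta_k|h|_k,\qquad|A_jh|_{k+1}\le\eta_k|h|_k\quad(2\le j\le M),\qquad\eta_k:=C\Theta^k\ell_k^{c_1}.
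\end{equation}
Lastly, by Lemma~\ref{lem:sob}(ii) and \eqref{eq:up}, for small $\ell_0$,
\begin{equation}\label{eq:rem}
\int_{\Gamma_k\cap\{|x|\le R_k\}}|g|_{k+1}^{2M}\,\mu(dg)\le C\ell^{2M\omega-\beta}w^{-\alpha}\le1.
\end{equation}

\smallskip\noindent\emph{Step 3: proof of \eqref{eq:step}.}
Put $\lambda(d\theta)=\frac{(1-\theta)^{M-1}}{(M-1)!}\,d\theta$ on $[0,1]$, a measure of mass at most $1$. Apply Taylor's formula to $e^{ig(f)}$ and integrate against $u_h\,d\mu$. This gives the exact identity
\begin{equation}\label{eq:id}
\begin{aligned}
\langle h,if\rangle={}&\langle h-A_1h,if\rangle+\int u_h(g)\big(e^{ig(f)}-1\big)\mu(dg)-\sum_{j=2}^{M-1}\frac1{j!}\langle A_jh,(if)^{\otimes j}\rangle\\
&-\iint u_h(g)\,\langle g^{\otimes M},(if)^{\otimes M}\rangle\,e^{i\theta g(f)}\,\lambda(d\theta)\mu(dg).
\end{aligned}
\end{equation}
We call its $M+1$ terms the residual, Poisson, polynomial and remainder terms.

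Let $T\in\mathsf H_k^{\otimes p}$ with $p\le p_k$. By density we may take $T$ to be a finite sum of product tensors. Use \eqref{eq:id} in each of the $p$ slots of $\langle T,(if)^{\otimes p}\rangle$, for each frequency $f$ of $F$. This splits $\partial_T\Pi_kF(\zeta)$ into $(M+1)^p$ terms.

Consider one of them, with $p^*$ residual slots, $p'$ Poisson slots and $p''$ remainder slots. Apply to $T$ the operator $h\mapsto h-A_1h$ in the residual slots, the appropriate $A_j$ in the polynomial slots, and $h\mapsto u_h$ in the other slots. The result is a function $\wt T(\mathbf g',\mathbf g'')$ on $\Gamma_k^{p'}\times\Gamma_k^{p''}$ with values in a tensor power of $\mathsf H_{k+1}$. It vanishes unless all centers satisfy $|x|\le R_k$. By \eqref{eq:res} and \eqref{eq:small},
\[
\|\wt T\|_{L^2}\le2^{-p^*}\eta_k^{p-p^*}|T|_k.
\]
Define the random tensor
\[
T^\sharp(\mathbf g'')=I_{p'}\big(\wt T(\cdot,\mathbf g'')\big)\otimes(g_1'')^{\otimes M}\otimes\dots\otimes(g_{p''}'')^{\otimes M},
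\]
where $I_{p'}$ is taken with respect to the Poisson process defining $Y_k$. By \eqref{eq:chaos}, our term equals, up to a constant factor of modulus at most $1$,
\[
\iint\esp\Big[(\partial_{T^\sharp(\mathbf g'')}F)\Big(\zeta+Y_k+\sum_{l=1}^{p''}\theta_lg_l''\Big)\Big]\,\lambda^{p''}(d\boldsymbol\theta)\,\mu^{p''}(d\mathbf g'').
\]
The order of $T^\sharp$ is at most $Mp\le p_{k+1}$. As $F$ is $(k+1)$-smooth, the expression inside the expectation is bounded by $|T^\sharp(\mathbf g'')|_{k+1}$, whatever the point at which it is evaluated. By \eqref{eq:chaos}, the Cauchy--Schwarz inequality and \eqref{eq:rem}, our term is at most $\sqrt{p'!}\,\|\wt T\|_{L^2}$ in modulus.

Since $p'!\le p_k^{p'}$, summing over all terms gives
\[
|\partial_T\Pi_kF(\zeta)|\le\Big(\frac12+M\sqrt{p_k}\,\eta_k\Big)^p|T|_k.
\]
The factors $\sqrt{p_k}$ and $\Theta^k$ grow exponentially in $k$, whereas $\ell_k=\ell_0^{(1+\varepsilon)^k}$. So $\sup_kM\sqrt{p_k}\,\eta_k\le1/2$ for small $\ell_0$, and \eqref{eq:step} follows.
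\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
(i) Since $F(\zeta+h)-F(\zeta)=\int_0^1\partial_hF(\zeta+\theta h)\,d\theta$, Proposition~\ref{prop:ibp} gives
\begin{equation}\label{eq:lip}
\|\Law(\wt X+h)-\Law(\wt X)\|_{\TV}\le C\|h\|_\sigma,\qquad h\in\cH_R^\sigma.
\end{equation}
It remains to prove equivalence. The set of compactly supported $h\in\cH^\sigma$ with $P_h\ll P_0$ is closed under addition. By \eqref{eq:lip}, it is also closed under limits in each $\cH^\sigma_R$. So it is enough to show that $P_{\pm h}\ll P_0$ for nonnegative $h\in C_c^\infty$. Indeed, this gives $P_{\pm h}\ll P_0$ for all compactly supported $h\in\cH^\sigma$, and $P_{-h}\ll P_0$ is equivalent to $P_0\ll P_h$.

Replacing $X$ by $-X$ if necessary, choose a compact interval $I\subset(0,\infty)$ with $\nu(I)>0$. For small $\ell$, define
\[
\mu_\ell(dg)=\frac{h(x)}{\kappa'\,m\,v_Br^q}\,\ind_{\{\ell/2<r\le\ell,\ m\in I\}}\,\mu(dg),\qquad\kappa'=\nu(I)\int_{\ell/2}^\ell r^{-1-\beta}dr.
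\]
This measure has total mass $O(\ell^{-q})$. Its density is $O(\ell^{\beta-q})$, so $\mu_\ell\le\mu/2$ for small $\ell$. Also $h_\ell:=\int g\,\mu_\ell(dg)=\phi_\ell*h$ tends to $h$ in $\cH^\sigma$ as $\ell\to0$. Let $Y$ be the uncompensated sum of a Poisson process of balls with intensity $\mu_\ell$. We claim that, uniformly over fields $\wt X$ as in Proposition~\ref{prop:ibp} that are independent of $Y$,
\begin{equation}\label{eq:lind}
\|\Law(\wt X+Y-h_\ell)-\Law(\wt X)\|_{\TV}\to0\qquad\text{as }\ell\to0.
\end{equation}
Let $Y^u$ be an independent compensated sum with intensity $u\mu_\ell$, $0\le u\le1$. For a test observable $F$, with $\zeta=\wt X+Y^u$,
\[
\frac d{du}\esp F(\wt X+Y^u)=\esp\int\big[F(\zeta+g)-F(\zeta)-\partial_gF(\zeta)\big]\mu_\ell(dg).
\]
By Taylor's formula, Proposition~\ref{prop:ibp} with $p_0=4$, and Lemma~\ref{lem:sob}(ii), this is bounded by
\[
C\sum_{j=2}^3\Big\|\int g^{\otimes j}d\mu_\ell\Big\|_\sigma+C\int\|g\|_\sigma^4\,d\mu_\ell\le C\ell^{q/2-2\sigma}+C\ell^{q-4\sigma}.
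\]
Since $\sigma<q/4$, \eqref{eq:lind} follows.

First take $\wt X=X$. The Mecke formula and $\mu_\ell\ll\mu$ give $\Law(X+Y)\ll P_0$. By \eqref{eq:lip} and \eqref{eq:lind}, $\Law(X+Y)\to P_h$ in total variation. So $P_h\ll P_0$.

Next let $\wt X$ have intensity $\mu-\mu_\ell$. Then $\wt X+Y-h_\ell$ has law $P_0$. Since $\proba(Y=0)>0$, we get $\Law(\wt X-h_\ell)\ll P_0$. By \eqref{eq:lip} and \eqref{eq:lind}, $\Law(\wt X-h_\ell)\to P_{-h}$. So $P_{-h}\ll P_0$.

(ii) By \eqref{eq:tail} and scaling, $\proba(|X(\varphi_\delta)|>u\delta^H)\le Cu^{-\alpha}$. With $\delta_k=2^{-k}$, the Borel--Cantelli lemma gives $X(\varphi_{\delta_k})=O(k\delta_k^H)$ almost surely. Put
\[
h=\sum_{k\ge1}k^2\delta_k^{H+q}\varphi_{\delta_k}.
\]
This function has compact support, and $\|h\|_\sigma\le C\sum_kk^2\delta_k^{s-\sigma}<\infty$. All its terms are nonnegative, so $\int h\varphi_{\delta_k}\ge ck^2\delta_k^H$. Hence $X+h$ almost surely violates the bound satisfied by $X$.
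\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forget}]
(i) Every ball belongs to $\cH^\sigma$ by Lemma~\ref{lem:sob}, so it is admissible by Theorem~\ref{thm:CM}. By Fubini's theorem, $\proba(x\in\mathcal M(X))=0$ for almost every $x$. For such $x$, admissibility gives $\proba(x\in\mathcal M(X+g))=0$ for all $g=(x,r,m)$. The Mecke formula then yields
\[
\esp\sum_{g\in N}\ind_{\{x\in\mathcal M(X)\}}=\int\proba(x\in\mathcal M(X+g))\,\mu(dg)=0.
\]

(ii) Let $W_\eta=\{1-\eta<|y|<1+\eta\}$, and let $A$ be an event in $\cG=\bigcap_\eta\cF(W_\eta)$. For each $\eta$, write $A=\{X\in A_\eta\}$ almost surely, where $A_\eta$ depends only on the restriction to $W_\eta$.

Let $\Lambda$ be a compact set of balls. Write $X=\wt X+X_\Lambda$, where $X_\Lambda$ is the compensated sum over $\Lambda$. Almost surely, $X_\Lambda$ is a bounded function of bounded variation. The shells $W_\eta$, $\eta<1$, have bounded perimeters, so Lemma~\ref{lem:sob}(i) gives $\|\ind_{W_\eta}X_\Lambda\|_\sigma\to0$ as $\eta\to0$. The field $\wt X$ contains all sufficiently small balls and is independent of $N_\Lambda$. By \eqref{eq:lip},
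\[
\big|\proba(A\mid N_\Lambda)-\proba(\wt X\in A_\eta)\big|\le C\|\ind_{W_\eta}X_\Lambda\|_\sigma\to0.
\]
Thus $\proba(A\mid N_\Lambda)$ is an almost sure limit of constants, and so equals $\proba(A)$. Letting $\Lambda$ increase to the whole space shows that $\proba(A)\in\{0,1\}$.

Take nonzero nonnegative test functions $f$ and $f'$, supported in $\{|y|<1\}$ and $\{|y|>1\}$ respectively. If $X$ were Markov, $X(f)$ and $X(f')$ would be conditionally independent given $\cF(W_\eta)$ for each $\eta$. By backward martingale convergence, they would be conditionally independent given $\cG$, and hence independent. The L\'evy measure of the pair, which is the image of $\mu$ under $g\mapsto(g(f),g(f'))$, would then be carried by the coordinate axes. But
\[
\int g(f)g(f')\,dx=m^2\iint f(y)f'(y')\,\Leb_d\big(r^EB\cap(r^EB+y-y')\big)\,dy\,dy'
\]
is positive for all large $r$. This contradiction completes the proof.
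\end{proof}

\end{document}
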